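\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[scale=0.7]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Rck}{\mathbf{Rck}}
\newcommand{\Qnd}{\mathbf{Qnd}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tl}{\triangleleft}
\newcommand{\ul}{\underline}
\newcommand{\es}{\varnothing}

\title[Higher coverings of racks and quandles]{Higher coverings and higher Galois groups of racks and quandles}
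\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the covering theory of racks, and that of quandles, extends to an infinite tower of admissible Galois structures, and we describe the $n$-fold coverings by a single identity for every $n$. We then give a Hopf formula for the higher Galois groups and identify them with homotopy groups; for a rack, they are those of its rack space. As an application, we compute the Galois groups and the quandle homology of the fundamental quandle of any link, in all degrees. For a non-trivial knot the $n$-th Galois group is $\pi_{n+1}(S^3)$ for $n\geq 2$, and every homology group of positive degree is infinite cyclic.
\end{abstract}

\maketitle

\section*{Introduction}

Categorical Galois theory \cite{J90,JK94} attaches a notion of covering to an admissible reflection. In good cases the construction can be repeated: coverings are reflective among extensions, the new reflection is again admissible, and its coverings are the \emph{double coverings} of the first one. Starting from the abelianization of groups, one obtains the higher central extensions, and the successive Galois groups are the integral homology groups, as given by the Hopf formulae of Brown and Ellis (\cite{BE88,J08,EGV08}). Everaert showed that such an infinite tower exists for every Birkhoff subcategory of an exact Mal'tsev category (\cite{Ever14}).

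Racks and quandles have a covering theory that lies outside this framework, since both varieties contain the variety of sets. Eisermann introduced the coverings and the fundamental group of a quandle (\cite{E03,E14}), and Even showed that these coverings are the categorical ones for the reflection of quandles into sets (\cite{Even14}). Renaud then began a higher covering theory (\cite{R1,R2}). He constructed the second Galois structure, for racks and for quandles, and characterized the double coverings. A third part, on arbitrary dimensions, was announced there. To our knowledge it has not appeared, and the Galois groups have not been identified even in dimension two. The problem is thus to decide whether the tower continues, to describe its coverings, and to find what its Galois groups measure.

Our approach comes from the work of Duvieusart on simplicial objects in Mal'tsev categories (\cite{D21}). There the homotopy relation is obtained as the direct image $d_2(Eq[d_0]\wedge Eq[d_1])$ of an intersection of kernel pairs, and such intersections are kept under control because the degeneracies split the squares formed by the faces. This argument does not apply to racks directly, but it can be carried out in the group that acts on a rack. We attach to any $n$ congruences on a rack a normal subgroup of this group, which is always preserved by higher extensions, and which is an intersection of kernels in the presence of compatible splittings. In general it is then the direct image of such an intersection, exactly like Duvieusart's relation.

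In this paper we solve the problem in all dimensions. The tower is infinite, and its $n$-fold coverings are defined by one identity in $2^n+1$ variables (Theorems \ref{thm:adjoint} and \ref{thm:char}). For $n\geq 2$ the $n$-th Galois group is given by a Hopf formula (Theorem \ref{thm:hopf}). For a rack it is the $n$-th homotopy group of the rack space of Fenn, Rourke and Sanderson \cite{FRS07} (Theorem \ref{thm:rackspace}). For both racks and quandles it is the $(n+1)$-st homotopy group of an explicit pushout of classifying spaces of groups (Theorem \ref{thm:W}). This last description determines the quandle homology of all link quandles (Theorem \ref{thm:links}). The earlier computations that we know of are those of Eisermann in degree two (\cite{E03}) and of Nosaka, for knots, in degree three (\cite{N15}).

Section \ref{sec:prelim} collects the background. We construct the reflections in Section \ref{sec:refl} and determine their coverings in Section \ref{sec:char}. The Galois groups are computed algebraically in Section \ref{sec:gal} and topologically in Section \ref{sec:top}. The last section deals with links.

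\section{Preliminaries}\label{sec:prelim}

\subsection{Racks and quandles}

A \emph{rack} is a set $A$ with a binary operation $\tl$ such that every map $-\tl a$ is an automorphism of $(A,\tl)$. It is a \emph{quandle} if $a\tl a=a$ for all $a$. Together with the inverse operation $\tl^{-1}$, racks and quandles form varieties $\Rck$ and $\Qnd$. We refer to \cite{Joy82,FR92,R1} for the facts recalled here.

\begin{conv}
Throughout, $\V$ is one of the varieties $\Rck$ and $\Qnd$, and the words ``object'' and ``free'' refer to $\V$. Groups act on the right, and arrows in a groupoid are composed in diagrammatic order. The kernel pair of a morphism $f$ is written $Eq[f]$.
\end{conv}

The \emph{associated group} $G(A)$ has generators $\ul a$, for $a\in A$, and relations $\ul{a\tl b}=\ul b^{-1}\ul a\,\ul b$. The functor $G$ is left adjoint to the functor sending a group to its conjugation quandle, and we write $f_*$ for $G(f)$. The group $G(A)$ acts on $A$ by $x\ul a=x\tl a$, and we have
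\[\ul{xg}=g^{-1}\ul x\,g\qquad\text{and}\qquad f(xg)=f(x)f_*(g).\]
The orbits of a normal subgroup $N$ of $G(A)$ are the classes of a congruence (\cite{BLRY10}), whose quotient we denote by $A/N$. In particular $I_0(A)=A/G(A)$ is the reflection of $A$ into the subvariety defined by $x\tl a=x$, which is the category of sets.

Let $\deg\colon G(A)\to\Z$ be the morphism sending every $\ul a$ to $1$. We put
\[T(A)=G(A)\ \text{ if }\V=\Rck,\qquad T(A)=\ker(\deg)\ \text{ if }\V=\Qnd.\]
In a quandle $xg=x\,\ul x^{-\deg g}g$, so that $T(A)$ and $G(A)$ always have the same orbits.

If $P$ is free on a set $S$, then $G(P)$ is the free group on $S$, and $S$ is a set of representatives for the orbits. The stabilizer of $x\in P$ is trivial for racks, and is generated by $\ul x$ for quandles. Hence \emph{$T(P)$ acts freely on every free object $P$}.

\subsection{Categorical Galois theory}

We follow \cite{J90,JK94,JK97}. A \emph{Galois structure} $\Gamma=(\C,\X,I,\F)$ is given by a full reflective subcategory $\X$ of $\C$, with reflector $I$ and unit $\eta$, and by a class $\F$ of morphisms called \emph{extensions}. This class must contain the isomorphisms, be closed under composition and be preserved by $I$; pullbacks of extensions must exist and be extensions. The structure is \emph{admissible} if, for every object $B$ and every extension $Y\to I(B)$ with $Y$ in $\X$, the canonical morphism $I(B\times_{I(B)}Y)\to Y$ is invertible.

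An extension $p\colon E\to B$ is \emph{monadic} if the pullback functor $p^*$, from extensions of $B$ to extensions of $E$, is monadic. An extension $f\colon A\to B$ is
\begin{itemize}
\item \emph{trivial} if $\langle f,\eta_A\rangle\colon A\to B\times_{I(B)}I(A)$ is invertible;
\item a \emph{covering} if it is \emph{split} by some monadic extension $p$, which means that $p^*(f)$ is trivial;
\item \emph{normal} if it is monadic and split by itself.
\end{itemize}
Let $\Gamma$ be admissible and let $u\colon U\to B$ be normal. Then $I$ sends the equivalence relation $Eq[u]$ to an internal groupoid $\Gal(u)$ in $\X$, the \emph{Galois groupoid} of $u$. By the fundamental theorem of \cite{J90}, the extensions of $B$ split by $u$ form a category equivalent to that of the discrete fibrations over $\Gal(u)$ in $\X$ whose components are extensions.

\subsection{Higher extensions}

Let $[n]=\{1,\dots,n\}$. An \emph{$n$-cube} $A$ is a functor from the poset of subsets of $[n]$ to $\V$. We call $A_\es$ its \emph{top} and $A_{[n]}$ its \emph{base}, and we use the same letter for a morphism of cubes and for its top component. For $J\subseteq[n]$, let $M_JA$ be the limit of the objects $A_{J'}$ with $J'\supsetneq J$. The cube $A$ is an \emph{$n$-fold extension} if $A_J\to M_JA$ is surjective for all $J\neq[n]$ (\cite{EGoV12}). These cubes form a full subcategory $\Ext^n$ of the category of $n$-cubes, and $\Ext^0=\V$. The same definitions apply to cubes of sets.

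By singling out the last direction, we view an $(n+1)$-cube as a morphism $f\colon A\to B$ of $n$-cubes. It is an $(n+1)$-fold extension if and only if $B$ is an $n$-fold extension and all the maps
\[\kappa_J(f)\colon A_J\to B_J\times_{M_JB}M_JA\qquad(J\subseteq[n])\]
are surjective, and then $A$ is an $n$-fold extension too. We write $\F_n$ for the class of these morphisms of $\Ext^n$. Since the definition of an extension is symmetric in the directions, every face of an extension is an extension. In particular, the morphisms in $\F_n$ have surjective components.

We call a cube \emph{free} if all its vertices are free.

\begin{lemma}\label{lem:ext}
Let $n\geq0$.
\begin{enumerate}
\item The class $\F_n$ contains the isomorphisms and is stable under composition and pullback, pullbacks being computed vertex by vertex. All its members are monadic.
\item If $f\colon A\to B$ is in $\F_n$ and $P$ is a free $n$-cube, then every morphism $P\to B$ factors through $f$. For cubes of sets this holds with no condition on $P$.
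\item Every $B$ in $\Ext^n$ admits a morphism $P\to B$ in $\F_n$ with $P$ free.
\end{enumerate}
\end{lemma}

\begin{proof}
The stability properties are standard (\cite{EGoV12}). Let $p\colon E\to B$ be in $\F_n$. It is a regular epimorphism in the exact category of all $n$-cubes, hence an effective descent morphism there. To see that it is monadic, it is therefore enough to check that a morphism of cubes $f\colon A\to B$ is in $\F_n$ as soon as $p^*(f)$ is. This holds because $\kappa_J(p^*(f))$ is the pullback of $\kappa_J(f)$ along the surjection $E_J\times_{M_JB}M_JA\to B_J\times_{M_JB}M_JA$.

The other two points follow by descending induction on $J$. For (2), we lift $P_J\to B_J\times_{M_JB}M_JA$ along $\kappa_J(f)$. For (3), we take for $P_J$ a free object mapping onto $B_J\times_{M_JB}M_JP$.
\end{proof}

An \emph{$n$-presentation} of an object $X$ is an $n$-fold extension with base $X$ whose other vertices are free. For $n\geq1$ this is the same as a morphism $P\to B$ in $\F_{n-1}$, where $P$ is free and $B$ is an $(n-1)$-presentation of $X$. By Lemma \ref{lem:ext}, every object has $n$-presentations for all $n$.

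\section{The reflection of higher extensions}\label{sec:refl}

Let $R_1,\dots,R_n$ be congruences on an object $A$. A \emph{box} for $(R_1,\dots,R_n)$ is a map $c\colon\{0,1\}^n\to A$ such that $c(\epsilon)\mathrel{R_i}c(\epsilon')$ whenever $\epsilon$ and $\epsilon'$ differ only in the $i$-th coordinate. For $n=0$ a box is an element of $A$. For $n\geq1$, fixing the last coordinate presents a box as a pair $(c^0,c^1)$ of boxes for $(R_1,\dots,R_{n-1})$ that agree modulo $R_n$.

\begin{defn}
The element $w(c)$ of $G(A)$ is defined by $w(c)=\ul c$ if $n=0$, and by
\[w(c)=w(c^0)\,w(c^1)^{-1}\]
if $n\geq1$. We denote by $D(R_1,\dots,R_n)$ the subgroup of $G(A)$ generated by all the $w(c)$, and by $K(R_i)$ the kernel of $G(A)\to G(A/R_i)$.
\end{defn}

For $n=2$ we get $w(c)=\ul{c_{00}}\;\ul{c_{10}}^{-1}\,\ul{c_{11}}\;\ul{c_{01}}^{-1}$. This is the word used by Renaud to define double coverings and a commutator of congruences (\cite{R2}), and our definition simply iterates his.

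The subgroup $D(R_1,\dots,R_n)$ is normal, since $g^{-1}w(c)g=w(cg)$. It is equal to $G(A)$ for $n=0$, and contained in $\ker(\deg)$ for $n\geq1$. If a box does not depend on its $i$-th coordinate, then $w(c)=1$, by induction on $n-i$. Applying this in $A/R_i$ gives the first of the relations
\begin{equation}\label{eq:incl}
D(R_1,\dots,R_n)\leq K(R_1)\cap\dots\cap K(R_n),\qquad D(R_1)=K(R_1).
\end{equation}
The second one holds because $G$ preserves coequalizers.

\begin{lemma}\label{lem:homotopy}
Let $n\geq1$, and let $R'_1,\dots,R'_{n-1}$ be congruences on an object $A'$. Let $u,v\colon A'\to A$ be morphisms that both map $R'_i$ into $R_i$ for all $i<n$, and that agree modulo $R_n$. Then
\[u_*(g)\equiv v_*(g)\pmod{D(R_1,\dots,R_n)}\]
for all $g\in D(R'_1,\dots,R'_{n-1})$.
\end{lemma}

\begin{proof}
It suffices to treat the generators $g=w(c)$. The pair $(uc,vc)$ is a box for $(R_1,\dots,R_n)$, and its word is $u_*(g)v_*(g)^{-1}$.
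\end{proof}

The next lemma plays the part that split squares play in \cite{D21}.

\begin{lemma}\label{lem:split}
Assume that $A$ has idempotent endomorphisms $e_1,\dots,e_n$ such that $R_j=Eq[e_j]$, and such that $e_j$ maps $R_i$ into itself whenever $i<j$. Then
\[D(R_1,\dots,R_n)=K(R_1)\cap\dots\cap K(R_n).\]
\end{lemma}

\begin{proof}
For $n=0$ both sides are $G(A)$. Let $n\geq1$ and let $g$ be in the right-hand side. By induction, $g\in D(R_1,\dots,R_{n-1})$. The morphisms $1_A$ and $e_n$ agree modulo $R_n$, so that $g\equiv (e_n)_*(g)$ modulo $D(R_1,\dots,R_n)$ by Lemma \ref{lem:homotopy}. But $e_n$ factors through $A/R_n$, hence $(e_n)_*(g)=1$. The other inclusion is \eqref{eq:incl}.
\end{proof}

Without splittings, our subgroup is still the direct image of an intersection of kernels. This gives a symmetry that is not visible on the words $w(c)$.

\begin{prop}\label{prop:sym}
The subgroup $D(R_1,\dots,R_n)$ does not depend on the order of the congruences $R_i$.
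\end{prop}

\begin{proof}
The boxes form a subobject $E$ of $A^{\{0,1\}^n}$. Let $e_i(c)$ be the box whose value at $\epsilon$ is obtained by setting $\epsilon_i=0$ and then applying $c$. The $e_i$ are commuting idempotent endomorphisms of $E$, so that Lemma \ref{lem:split} applies to the congruences $S_i=Eq[e_i]$.

Let $v\colon E\to A$ be the evaluation at $(1,\dots,1)$. Since $v(c)\mathrel{R_i}v(e_ic)$ for all $c$, the morphism $v$ maps $S_i$ into $R_i$, and thus sends boxes for $(S_1,\dots,S_n)$ to boxes for $(R_1,\dots,R_n)$. Every box $c$ for $(R_1,\dots,R_n)$ is obtained in this way: the formula
\[\tilde c(\delta)(\epsilon)=c(\delta_1\epsilon_1,\dots,\delta_n\epsilon_n)\]
defines a box $\tilde c$ for $(S_1,\dots,S_n)$ with $v\tilde c=c$. Therefore
\[D(R_1,\dots,R_n)=v_*\bigl(D(S_1,\dots,S_n)\bigr)=v_*\bigl(K(S_1)\cap\dots\cap K(S_n)\bigr).\]
The last expression is unchanged when the coordinates are permuted.
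\end{proof}

\begin{conv}
For an $n$-fold extension $A$, we write $R_i$ for the kernel pair of $A_\es\to A_{\{i\}}$, and we put $K_i=K(R_i)$ and $D(A)=D(R_1,\dots,R_n)$. A box of $A$ is a box for these congruences. For $f\colon A\to B$ in $\F_n$, the notation $D(f)$ refers to the $(n+1)$-fold extension $f$, so that $D(f)\leq D(A)\leq G(A_\es)$.
\end{conv}

Any morphism $f\colon A\to B$ of $\Ext^n$ preserves boxes, and hence $f_*(D(A))\leq D(B)$.

\begin{lemma}\label{lem:image}
If $f\colon A\to B$ is in $\F_n$, then every box of $B$ is the image of a box of $A$. In particular $f_*(D(A))=D(B)$.
\end{lemma}

\begin{proof}
Let $Q$ be the cube of sets with $Q_J=\{0,1\}^{[n]\setminus J}$, whose maps are the projections. A box of $B$ is the same thing as a morphism of cubes of sets $Q\to B$, so that Lemma \ref{lem:ext}(2) applies.
\end{proof}

Let $\X_n$ be the full subcategory of $\Ext^n$ on those $A$ for which $D(A)$ acts trivially on $A_\es$. For any $A$ in $\Ext^n$, the morphisms $A_\es\to A_{\{i\}}$ factor through $A_\es/D(A)$, by \eqref{eq:incl}. Replacing the top of $A$ by this quotient gives an $n$-fold extension $I_n(A)$, with a morphism $\eta_A\colon A\to I_n(A)$ in $\F_n$. For $n=0$ this is the reflection into sets.

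\begin{thm}\label{thm:adjoint}
For every $n\geq0$, the functor $I_n$ is left adjoint to the inclusion $\X_n\to\Ext^n$, and $\Gamma_n=(\Ext^n,\X_n,I_n,\F_n)$ is an admissible Galois structure.
\end{thm}

\begin{proof}
By Lemma \ref{lem:image}, $D(I_n(A))$ is the image of $D(A)$, and so it acts trivially on $A_\es/D(A)$. Thus $I_n(A)$ is in $\X_n$. If $f\colon A\to Y$ is a morphism with $Y$ in $\X_n$, then $f(xg)=f(x)f_*(g)=f(x)$ for all $g\in D(A)$, so that $f$ factors uniquely through $\eta_A$.

Let $f\colon A\to B$ be in $\F_n$. We have $\kappa_J(I_n(f))=\kappa_J(f)$ for $J\neq\es$. The composite of $\kappa_\es(I_n(f))$ with $A_\es\to A_\es/D(A)$ is the composite of the two surjections
\[A_\es\to B_\es\times_{M_\es B}M_\es A\to (B_\es/D(B))\times_{M_\es B}M_\es A.\]
Hence $I_n(f)$ is in $\F_n$, and by Lemma \ref{lem:ext} we have a Galois structure.

Now let $Y\to I_n(B)$ be in $\F_n$, with $Y$ in $\X_n$, and put $A=B\times_{I_n(B)}Y$. The morphism $I_n(A)\to Y$ is invertible at all vertices except possibly the top, where it is surjective. Consider two elements $(b,y)$ and $(b',y)$ of $A_\es$. Then $b'=bh$ for some $h\in D(B)$. The projection $A\to B$ is in $\F_n$, so that $h$ is the image of some $g\in D(A)$. The image of $g$ in $D(Y)$ fixes $y$, and thus $(b,y)g=(b',y)$. This proves that $I_n(A)\to Y$ is invertible.
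\end{proof}

\section{Characterization of higher coverings}\label{sec:char}

So far the structures $\Gamma_n$ have been defined separately. We now show that each of them is the one induced by its predecessor.

\begin{thm}\label{thm:char}
Let $f\colon A\to B$ and $p\colon P\to B$ be in $\F_n$, with $P$ free. The following conditions are equivalent:
\begin{enumerate}
\item $f$ is a covering for $\Gamma_n$;
\item $f$ is in $\X_{n+1}$, that is, $x\,w(c)=x$ for all $x\in A_\es$ and all boxes $c$ of the $(n+1)$-fold extension $f$;
\item $f$ is split by $I_{n+1}(p)$.
\end{enumerate}
\end{thm}

The proof relies on two lemmas.

\begin{lemma}\label{lem:trivial}
A morphism $f\colon A\to B$ in $\F_n$ is a trivial extension if and only if
\[f(xg)=f(x)\ \Longrightarrow\ xg=x\]
for all $x\in A_\es$ and $g\in D(A)$. It suffices to check this for $g\in D(A)\cap T(A_\es)$.
\end{lemma}

\begin{proof}
The morphism $\langle f,\eta_A\rangle$ is invertible away from the top, and the condition says that its top component is injective. This component is always surjective. Indeed, an element of its codomain is a pair $(b,[x])$ with $b=f(x)h$ for some $h\in D(B)$. By Lemma \ref{lem:image} we have $h=f_*(g)$ with $g\in D(A)$, and then $xg$ is sent to $(b,[x])$. Finally, the groups $D(A)$ and $D(A)\cap T(A_\es)$ are equal if $n\geq1$, and have the same orbits if $n=0$.
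\end{proof}

\begin{lemma}\label{lem:stab}
Let $p\colon P\to B$ be in $\F_n$, with $P$ free, and let $u=I_{n+1}(p)\colon U\to B$. Then $T(P_\es)/D(p)$ acts freely on $U_\es$, and every element of $T(U_\es)$ that fixes a point of $U_\es$ belongs to $D(u)$.
\end{lemma}

\begin{proof}
We have $U_\es=P_\es/D(p)$, where $D(p)$ is a normal subgroup of the group $T(P_\es)$, which acts freely on $P_\es$. This gives the first claim. The second one follows, because $T(P_\es)\to T(U_\es)$ is surjective and maps $D(p)$ into $D(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Since all extensions are monadic, (3) implies (1).

Assume that $f$ is split by $t\colon E\to B$, and let $q\colon E\times_BA\to E$ be the projection. A box $c$ of $f$ is a pair $(c^0,c^1)$ of boxes of $A$ with $fc^0=fc^1$. By Lemma \ref{lem:image} there is a box $b$ of $E$ with $tb=fc^0$. Then $\langle b,c^0\rangle$ and $\langle b,c^1\rangle$ are boxes of $E\times_BA$, and the element
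\[g=w(\langle b,c^0\rangle)\,w(\langle b,c^1\rangle)^{-1}\]
of $D(E\times_BA)$ has image $1$ in $G(E_\es)$ and image $w(c)$ in $G(A_\es)$. Given $x\in A_\es$, choose $y\in E_\es$ with $t(y)=f(x)$. We have $(y,x)g=(y,x\,w(c))$. As $q$ is trivial, Lemma \ref{lem:trivial} gives $x\,w(c)=x$. So (1) implies (2).

Now assume (2), and let $u=I_{n+1}(p)\colon U\to B$. By Lemma \ref{lem:ext}, $p$ factors through $f$. This is a morphism $p\to f$ in $\Ext^{n+1}$ with codomain in $\X_{n+1}$, so that it induces $s\colon U\to A$ with $fs=u$. Note that $s_*(D(u))\leq D(f)$. Let $q$ and $r$ be the projections of $A'=U\times_BA$ to $U$ and $A$. Take $(y,x)\in A'_\es$ and $g\in D(A')\cap T(A'_\es)$ such that $y\,q_*(g)=y$. By Lemma \ref{lem:stab} we have $q_*(g)\in D(u)$. The two morphisms of $n$-cubes $r,sq\colon A'\to A$ satisfy $fr=fsq$, and so Lemma \ref{lem:homotopy} gives
\[r_*(g)\equiv s_*q_*(g)\equiv1\pmod{D(f)}.\]
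By (2), $r_*(g)$ fixes $x$. Thus $(y,x)g=(y,x)$, and $q$ is trivial by Lemma \ref{lem:trivial}.
\end{proof}

\begin{coro}
The reflection of $\V$ into sets generates an infinite tower of admissible Galois structures, namely $(\Gamma_n)_{n\geq0}$. Its $n$-fold coverings are the objects of $\X_n$. Whether an $n$-fold extension is a covering does not depend on the direction in which it is viewed as a morphism.
\end{coro}

\begin{proof}
The first two claims follow by induction from Theorems \ref{thm:adjoint} and \ref{thm:char}, and the last one from Proposition \ref{prop:sym}.
\end{proof}

In dimension one, the identity says that $x\tl a=x\tl b$ whenever $f(a)=f(b)$, as in \cite{E14,Even14,R1}. In dimension two we recover the characterization of \cite{R2}.

\begin{example}
Let $n\geq1$, let $H$ be an $n$-fold extension of groups, and let $N$ be the intersection of the kernels of the morphisms $H_\es\to H_{\{i\}}$. Conjugation turns $H$ into an $n$-fold extension of quandles. The counit $G(H_\es)\to H_\es$ maps $D(H)$ into $N$ by \eqref{eq:incl}. It maps it onto $N$, as one sees from the boxes with value $k\in N$ at $(0,\dots,0)$ and $1$ elsewhere. So $H$ is an $n$-fold covering of quandles if and only if $N$ is central in $H_\es$.
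\end{example}

\section{The higher Galois groups}\label{sec:gal}

The Galois groups will measure the failure of the inclusion in \eqref{eq:incl} to be an equality. For $n\geq1$, consider the functor from $\Ext^n$ to groups given by
\[\Phi(A)=\frac{K_1\cap\dots\cap K_n}{D(A)}.\]
We first show that it is a Baer invariant, following the pattern of the Hopf formulae of \cite{EGV08}.

\begin{prop}\label{prop:baer}
Let $n\geq1$ and let $P$ be an $n$-presentation of $X$.
\begin{enumerate}
\item For any $n$-fold extension $A$, every morphism $t\colon X\to A_{[n]}$ is the base of a morphism $u\colon P\to A$, and $\Phi(u)$ depends only on $t$.
\item Up to canonical isomorphism, $\Phi(P)$ depends only on $X$, and it is functorial in $X$.
\item If $X$ is free, then $\Phi(P)$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
For a given $n$, (2) is a formal consequence of (1). Moreover (3) follows from (2), since the constant cube on a free object is a presentation in which every $K_i$ is trivial. We prove (1) by induction on $n$.

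For $J\subseteq[n]$, let $S_J$ be the set of natural transformations, with base $t$, between the restrictions of $P$ and $A$ to the subsets containing $J$. These sets form a cube $S$ whose base is a singleton. For $J\neq[n]$, an element of $M_JS$ is such a transformation defined on the subsets $J'\supsetneq J$. To extend it to $J$ is to lift a morphism $P_J\to M_JA$ along the surjection $A_J\to M_JA$, and this is possible since $P_J$ is free. So $S$ is an $n$-fold extension of sets, and in particular $S_\es$ is not empty.

In an $n$-fold extension of sets $S$, two elements $u,v$ of the top with the same image in the base are joined by a finite chain in which any two consecutive terms have the same image in some $S_{\{i\}}$. Indeed, by induction on the dimension, their images in $S_{\{n\}}$ are joined by such a chain, in the directions $i<n$. The square with vertices $S_\es$, $S_{\{i\}}$, $S_{\{n\}}$, $S_{\{i,n\}}$ is a double extension, so that this chain can be lifted step by step, starting from $u$. Its last term then has the same image as $v$ in $S_{\{n\}}$.

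It is thus enough to prove that $\Phi(u)=\Phi(v)$ when the top components of $u,v\colon P\to A$ agree modulo some $R_i$. By Proposition \ref{prop:sym} we may assume that $i=n$. If $n=1$, then $\Phi$ is trivial by \eqref{eq:incl}. If $n\geq2$, the face $P'$ of $P$ indexed by the subsets of $[n-1]$ is an $(n-1)$-presentation of the free object $P_{[n-1]}$. By the induction hypothesis, in $G(P_\es)$ we have
\[K_1\cap\dots\cap K_n\leq K_1\cap\dots\cap K_{n-1}=D(P').\]
Lemma \ref{lem:homotopy} then shows that $\Phi(u)=\Phi(v)$.
\end{proof}

\begin{conv}
From now on, $X$ is a non-empty object of $\V$.
\end{conv}

Let $p\colon P\to B$ be an $n$-presentation of $X$, viewed as a morphism in $\F_{n-1}$, and let $u=I_n(p)\colon U\to B$. By Theorem \ref{thm:char}, $u$ is a covering for $\Gamma_{n-1}$ that splits all the coverings of $B$. So it is normal, and $\Gal(u)$ classifies the coverings of $B$. This groupoid is an $(n-1)$-cube of ordinary groupoids. All of them except the top one are equivalence relations, since $I_{n-1}$ only changes the top. The \emph{$n$-th Galois groups} of $X$ are the vertex groups of the top groupoid.

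\begin{thm}\label{thm:hopf}
The first Galois groups of $X$ are the stabilizers in $T(X)$ of the elements of $X$. For $n\geq2$, all the $n$-th Galois groups of $X$ are isomorphic to
\[\Gal_n(X)=\frac{K_1\cap\dots\cap K_n}{D(R_1,\dots,R_n)},\]
computed in any $n$-presentation of $X$.
\end{thm}

\begin{proof}
The objects of the top groupoid are the classes $[y]\in U_\es/D(U)$. Its arrows are the classes $[y,y']$, modulo $D(U\times_BU)$, of the pairs with $u(y)=u(y')$, and $[y,y']$ followed by $[y',y'']$ is $[y,y'']$. Fix $y\in U_\es$. The first projection $U\times_BU\to U$ is a trivial extension, so that $y'\mapsto[y,y']$ is a bijection from the fibre of $u$ through $y$ to the set of arrows with domain $[y]$.

The morphism $P\to U$ is in $\F_{n-1}$, and hence $D(U)$ is the image of $D(P)$. So $[y,y']$ is a loop exactly when $y'=yh$ for some $h\in D(P)\cap T(P_\es)$. By Lemma \ref{lem:stab}, such an $h$ is unique modulo $D(p)$. It follows that $h\mapsto[y,yh^{-1}]$ induces a bijection from
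\begin{equation}\label{eq:vertex}
\{h\in D(P)\cap T(P_\es)\mid u(y)\,p_*(h)=u(y)\}\,/\,D(p)
\end{equation}
to the vertex group at $[y]$. The diagonal $U\to U\times_BU$ maps $D(U)$ into $D(U\times_BU)$, so that $[y,yk^{-1}]=[yh^{-1},yk^{-1}h^{-1}]$. Thus $[y,yh^{-1}]$ followed by $[y,yk^{-1}]$ is $[y,y(hk)^{-1}]$, and our bijection is an isomorphism of groups.

If $n=1$, then $D(P)=G(P)$ and $D(p)=\ker p_*$, and \eqref{eq:vertex} is the stabilizer of $u(y)$ in $T(X)$. If $n\geq2$, then $B_\es$ is free, and the condition in \eqref{eq:vertex} means that $p_*(h)=1$. The group is then $(D(P)\cap K_n)/D(p)$. Since $P$ is an $(n-1)$-presentation of a free object, Proposition \ref{prop:baer} gives $D(P)=K_1\cap\dots\cap K_{n-1}$, and it also shows that the result does not depend on the presentation.
\end{proof}

For quandles, the first Galois group is Eisermann's fundamental group \cite{E14}; the case $n=1$ is treated in \cite{R1}. Note that a quandle has two sequences of Galois groups, one in $\Rck$ and one in $\Qnd$.

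We now use a particular presentation. A \emph{free resolution} of $X$ is a simplicial object $\bF=(F_k)_{k\geq0}$ of $\V$, with every $F_k$ free, together with an augmentation $\bF\to X$ that is a trivial Kan fibration onto the discrete simplicial set $X$. One is obtained by successively attaching free generators to fill the boundaries of simplices (\cite[II.4]{Q67}). With $F_{-1}=X$, the face maps form for every $n$ an $n$-cube $\bF^{(n)}$, whose vertex $J$ is $F_{n-1-|J|}$ and whose congruences are $Eq[d_0],\dots,Eq[d_{n-1}]$. The limits $M_J\bF^{(n)}$ are the simplicial kernels of the augmented object, so that $\bF^{(n)}$ is an $n$-presentation of $X$ (see \cite{EGoV12}).

\begin{thm}\label{thm:simp}
If $\bF$ is a free resolution of $X$, then for all $n\geq2$
\[\Gal_n(X)\cong\pi_{n-1}(G(\bF)).\]
In particular, these groups are abelian.
\end{thm}

\begin{proof}
View $\bF^{(n+1)}$ as a morphism $A\to\bF^{(n)}$ in $\F_n$. Its top component is $d_n\colon F_n\to F_{n-1}$, and its domain $A$, which comes from the d\'ecalage of $\bF$, has the congruences $Eq[d_0],\dots,Eq[d_{n-1}]$ on $F_n$. For $0\leq j\leq n-1$, the endomorphism $s_jd_j$ of $F_n$ is idempotent, with kernel pair $Eq[d_j]$. For $i<j$ it maps $Eq[d_i]$ into itself, because
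\[d_is_jd_j=s_{j-1}d_id_j=s_{j-1}d_{j-1}d_i.\]
By Lemma \ref{lem:split}, $D(A)$ is therefore the intersection of the kernels of the faces $d_0,\dots,d_{n-1}$ of $G(F_n)$. Lemma \ref{lem:image} now gives
\begin{equation}\label{eq:boundary}
D(\bF^{(n)})=d_n(\ker d_0\cap\dots\cap\ker d_{n-1}),
\end{equation}
which is the group of boundaries of degree $n-1$ in the Moore complex of $G(\bF)$. As $n\geq2$, the intersection of the subgroups $K_i$ for $\bF^{(n)}$ is the group of cycles of the same degree.
\end{proof}

\begin{remark}
For $n=2$, the right-hand side of \eqref{eq:boundary} is the normal subgroup corresponding to the relation $H_1(G(\bF))$ of \cite{D21}. So Renaud's commutator of $Eq[d_0]$ and $Eq[d_1]$ on $F_1$ is the orbit congruence of Duvieusart's homotopy relation, and $\Gal_2(X)$ is the vertex group of the internal groupoid $\Pi_1(G(\bF))$.
\end{remark}

\section{Comparison with classifying spaces}\label{sec:top}

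In this section we fix a free resolution $\bF$ of $X$, and we study the simplicial set of orbits
\[L(X)=I_0(\bF).\]
We refer to \cite{GJ99} for the standard facts on simplicial sets. In particular, we will use that a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals.

\begin{prop}\label{prop:L}
The components of $L(X)$ correspond to the elements of $I_0(X)$, and its fundamental groups are the first Galois groups of $X$. For $n\geq2$ and any base point, $\pi_n(L(X))\cong\Gal_n(X)$.
\end{prop}

\begin{proof}
The simplicial group $T(\bF)$ acts freely on $\bF$, so that $\bF\to L(X)$ is a principal fibration, whose total space is weakly equivalent to the set $X$. Since $G$ preserves coequalizers, $\pi_0(G(\bF))=G(X)$. Moreover $T(\bF)$ is the union of the components of $G(\bF)$ that lie over $T(X)$. The claims now follow from the long exact sequence of the fibration and Theorems \ref{thm:hopf} and \ref{thm:simp}.
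\end{proof}

Let $C_k(A)$ be the free abelian group on $A^k$ if $\V=\Rck$, and its quotient by the tuples with two equal consecutive entries if $\V=\Qnd$. With the differential
\begin{multline*}
\partial(a_1,\dots,a_k)=\sum_{i=2}^k(-1)^i\bigl[(a_1,\dots,a_{i-1},a_{i+1},\dots,a_k)\\
-(a_1\tl a_i,\dots,a_{i-1}\tl a_i,a_{i+1},\dots,a_k)\bigr],
\end{multline*}
this complex computes the rack homology or the quandle homology of $A$ (\cite{FRS07,CJKLS03}), which we denote by $H_k(A)$ in both cases. The group $H_1(A)$ is free abelian on $I_0(A)$. If $A$ is free, then $H_k(A)=0$ for all $k\geq2$ (\cite{FGG14}). The following is a form of a theorem of Szymik \cite{S19}; we include the short proof.

\begin{prop}[\cite{S19}]\label{prop:homology}
For all $k\geq0$ we have $H_{k+1}(X)\cong H_k(L(X);\Z)$.
\end{prop}

\begin{proof}
Consider the double complex $C_i(F_j)$, for $i\geq1$ and $j\geq0$. The group $C_i(A)$ is a functor of the underlying set of $A$, and $\bF\to X$ is a homotopy equivalence of simplicial sets. Hence $C_i(\bF)$ is a resolution of $C_i(X)$, and the total complex computes $H_*(X)$ in positive degrees. In the other direction, the homology is concentrated in degree $i=1$, where it is the chain complex of $L(X)$.
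\end{proof}

Eisermann proved that the second homology group of a connected quandle is the abelianization of its fundamental group (\cite{E14}). The Hurewicz theorem for $L(X)$ extends this as follows.

\begin{coro}
Let $n\geq2$. If $I_0(X)$ is a singleton and the $k$-th Galois groups of $X$ are trivial for $1\leq k<n$, then $\Gal_n(X)\cong H_{n+1}(X)$.
\end{coro}

The \emph{rack space} $BA$ of a rack $A$ is a cubical complex with one $k$-cube for every element of $A^k$, and with fundamental group $G(A)$. The \emph{extended rack space} $EA$ is its covering space associated with the $G(A)$-set $A$, whose $k$-cubes are indexed by $A^{k+1}$ (\cite{FRS07}).

\begin{thm}\label{thm:rackspace}
If $\V=\Rck$, then $L(X)$ is weakly equivalent to $EX$. Consequently, $\Gal_n(X)\cong\pi_n(BX)$ for all $n\geq2$.
\end{thm}

\begin{proof}
We regard $EA$ as a simplicial set, functorially in $A$, by taking $(\Delta^1)^k$ as the $k$-cube. Its set of components is $I_0(A)$, and up to sign its cellular chain complex is $C_{*+1}(A)$. If $A$ is free, then the components of $EA$ are simply connected, because $G(A)$ acts freely on $A$, and they are acyclic by \cite{FGG14}. So $EA\to I_0(A)$ is a weak equivalence. It follows that the diagonal of $E\bF$ is weakly equivalent to $L(X)$.

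On the other hand, this diagonal is built by successively attaching the simplicial sets $\bF^{k+1}\times(\Delta^1)^k$ along $\bF^{k+1}\times\partial(\Delta^1)^k$, and $EX$ is built in the same way from the sets $X^{k+1}$. Every map $\bF^{k+1}\to X^{k+1}$ is a weak equivalence. By the gluing lemma and induction on $k$, so is the map from the diagonal of $E\bF$ to $EX$. The last claim follows from Proposition \ref{prop:L}, since $EX$ is a non-empty covering space of $BX$.
\end{proof}

We turn to a description that holds in both varieties and only involves groups. Let $\Pi(A)$ be the action groupoid of $T(A)$ on $A$, with arrows $(x,g)\colon x\to xg$. Viewing groups as groupoids with one object, we define a functor
\[\varphi\colon\Pi(A)\times\Z\to G(A),\qquad((x,g),k)\mapsto\ul x^kg.\]
It preserves composition because $\ul x^kg\,\ul{xg}^{\,l}h=\ul x^{k+l}gh$. We write $N$ for the nerve.

\begin{defn}
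The simplicial set $W(A)$ is the double mapping cylinder of the span
\[N\Pi(A)\xleftarrow{\ \mathrm{pr}\ }N\Pi(A)\times N\Z\xrightarrow{\ N\varphi\ }NG(A).\]
\end{defn}

\begin{remark}
Spaces of this kind are not new. Similar pushouts occur in Brand's classification of branched coverings \cite{B80} and in the work of Ellenberg, Venkatesh and Westerland on Hurwitz spaces \cite{EVW12}. The next theorem should also be compared with the monoid structure found by Clauwens on coverings of the rack space \cite{C11}, and with Nosaka's description of $\pi_2(BX)$ by means of group homology \cite{N15}. None of these results is used in the proof.
\end{remark}

\begin{thm}\label{thm:W}
The simplicial set $L(X)$ is weakly equivalent to the homotopy fibre of the inclusion $N\Pi(X)\to W(X)$. Consequently, for all $n\geq2$,
\[\Gal_n(X)\cong\pi_{n+1}(W(X)).\]
\end{thm}

\begin{proof}
Note first that $W(A)$ is always connected. If $A$ is free on $S$, then $\Pi(A)$ is equivalent to the discrete groupoid $S$, and $NG(A)$ is a wedge of circles indexed by $S$, up to homotopy. Then $W(A)$ is obtained by attaching a cone to each of these circles, and so it is weakly contractible.

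Let $Y$ and $Y'$ be the diagonals of $N\Pi(\bF)$ and $NG(\bF)$. Since the actions are free, the canonical map $Y\to L(X)$ is a weak equivalence. The augmentation gives a morphism of spans
\begin{equation}\label{eq:spans}
\begin{tikzcd}
Y\ar[d] & Y\times N\Z\ar[l]\ar[r]\ar[d] & Y'\ar[d]\\
N\Pi(X) & N\Pi(X)\times N\Z\ar[l]\ar[r] & NG(X).
\end{tikzcd}
\end{equation}
The double mapping cylinder of the top row is the diagonal of $W(\bF)$, which is weakly contractible by the first paragraph.

We claim that both squares are homotopy pullbacks. This is clear for the left one. For the right one, we may compare the homotopy fibres of the vertical maps, and since $N\Z$ is connected, it suffices to do so after restricting to its vertex. We are thus reduced to the square
\[\begin{tikzcd}
Y\ar[r]\ar[d] & Y'\ar[d]\\
N\Pi(X)\ar[r] & NG(X),
\end{tikzcd}\]
whose rows are induced by $(x,g)\mapsto g$. Here $Y$ is the Borel construction for the action of $T(\bF)$ on $\bF$, and $Y'$ is the classifying space of $G(\bF)$. The homotopy fibre of the top row is therefore the balanced product $\bF\times^{T(\bF)}G(\bF)$, and that of the bottom row is $X\times^{T(X)}G(X)$. For racks, the map between these fibres is $\bF\to X$. For quandles, the bijection $[x,g]\mapsto(xg,\deg g)$ identifies it with $\bF\times\Z\to X\times\Z$. In both cases it is a weak equivalence. As $Y'$ and $NG(X)$ are connected, the claim is proved.

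We now apply the cube theorem of Puppe and Mather \cite{P74,M76}: if both squares of a morphism of spans are homotopy pullbacks, then each of its three components is the homotopy pullback of the induced map between homotopy pushouts. For \eqref{eq:spans}, this says that $Y$ is the homotopy pullback of $N\Pi(X)\to W(X)$ along a map with weakly contractible domain. The last assertion follows from Proposition \ref{prop:L}, since the components of $N\Pi(X)$ are aspherical.
\end{proof}

\begin{example}
Let $\V=\Rck$ and let $X$ be a singleton. Then $W(X)$ is the homotopy pushout of the two maps $S^1\times S^1\to S^1$ given on fundamental groups by $(g,k)\mapsto g$ and $(g,k)\mapsto g+k$. This is the join $S^1*S^1=S^3$, and thus $\Gal_n(X)\cong\pi_{n+1}(S^3)$ for $n\geq2$. This agrees with Theorem \ref{thm:rackspace}, as $BX\simeq\Omega S^2$ (\cite{FRS07}). In this case Theorem \ref{thm:hopf} presents the homotopy groups of $S^3$ as subquotients of free groups, in the spirit of Wu's formula \cite{W01}.
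\end{example}

\section{The quandles of knots and links}

In this section $\V=\Qnd$. Let $\ell$ be a non-empty tame oriented link in $S^3$, and let $Q_\ell$ be its fundamental quandle. By \cite{Joy82,M82}, the group $G(Q_\ell)$ is the fundamental group of the exterior of $\ell$, and there is one orbit for each component of $\ell$. The $j$-th orbit contains an element $x_j$ such that $\ul{x_j}$ is a meridian $\mu_j$ of that component, and the stabilizer of $x_j$ is the corresponding peripheral subgroup $P_j$.

\begin{thm}\label{thm:links}
Let $\ell$ have $c$ components. Write it as a split union of non-split links, of which $t$ are unknots and $r$ are not. Then, for all $n\geq2$,
\[\Gal_n(Q_\ell)\cong\pi_{n+1}\Bigl(\bigvee_{i=1}^rS^3\Bigr).\]
For all $k\geq0$, with the convention $0^0=1$, the quandle homology of $Q_\ell$ is
\[H_{2k+1}(Q_\ell)\cong\Z^{\,c\,r^k},\qquad H_{2k+2}(Q_\ell)\cong\Z^{\,(c-t)\,r^k}.\]
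\end{thm}

\begin{proof}
Let $E_1,\dots,E_{r+t}$ be the exteriors of the non-split pieces. By the sphere theorem and the loop theorem (see \cite{H76}), they are aspherical, and their boundary tori are incompressible except in the case of an unknot. The group $G(Q_\ell)$ is the free product of their fundamental groups, so that $NG(Q_\ell)$ is homotopy equivalent to $E_1\vee\dots\vee E_{r+t}$.

The groupoid $\Pi(Q_\ell)$ is equivalent to the disjoint union of the groups $P_j\cap T(Q_\ell)$. Since $P_j$ is abelian and $\deg\mu_j=1$, the functor $\varphi$ restricts to an isomorphism
\[(P_j\cap T(Q_\ell))\times\Z\to P_j\]
that sends the generator of $\Z$ to $\mu_j$. A map between aspherical spaces is determined up to homotopy by its effect on fundamental groups, and so we can read off the gluing that defines $W(Q_\ell)$.

If the $j$-th component is one of the $t$ unknots, then $P_j\cap T(Q_\ell)$ is trivial. A cone is attached along a meridian of its exterior, which becomes contractible. For any other component, $P_j\cap T(Q_\ell)$ is infinite cyclic. The map $N\varphi$ is then the inclusion of the boundary torus, and the projection collapses its meridians, so that we attach the tubular neighbourhood of the component. Each of the $r$ remaining exteriors thus becomes a sphere, and
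\[W(Q_\ell)\simeq\bigvee_{i=1}^rS^3.\]
By Theorem \ref{thm:W}, this gives the Galois groups.

We have also seen that $N\Pi(Q_\ell)$ is, up to homotopy, the disjoint union of $t$ points and $c-t$ circles. Its map to the simply connected space $W(Q_\ell)$ is therefore null-homotopic, and Theorem \ref{thm:W} gives
\[L(Q_\ell)\simeq N\Pi(Q_\ell)\times\Omega\Bigl(\bigvee_{i=1}^rS^3\Bigr).\]
By the theorem of Bott and Samelson \cite{BS53}, the homology of the second factor is the tensor algebra on $r$ generators of degree $2$. The K\"unneth formula then shows that the homology of $L(Q_\ell)$ is free, of rank $cr^k$ in degree $2k$ and of rank $(c-t)r^k$ in degree $2k+1$. We conclude by Proposition \ref{prop:homology}.
\end{proof}

\begin{coro}
If $\ell$ is a non-trivial knot, then $\Gal_n(Q_\ell)\cong\pi_{n+1}(S^3)$ for all $n\geq2$, and $H_k(Q_\ell)\cong\Z$ for all $k\geq1$. Moreover, for any fixed $k\geq2$, a knot $\ell$ is trivial if and only if $H_k(Q_\ell)=0$.
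\end{coro}

\begin{thebibliography}{99}

\bibitem{BS53} R.~Bott and H.~Samelson. On the Pontryagin product in spaces of paths. \emph{Comment. Math. Helv.}, 27, 1953.

\bibitem{B80} N.~Brand. Classifying spaces for branched coverings. \emph{Indiana Univ. Math. J.}, 29, 1980.

\bibitem{BE88} R.~Brown and G.~J. Ellis. Hopf formulae for the higher homology of a group. \emph{Bull. London Math. Soc.}, 20, 1988.

\bibitem{BLRY10} E.~Bunch, P.~Lofgren, A.~Rapp and D.~N. Yetter. On quotients of quandles. \emph{J. Knot Theory Ramifications}, 19, 2010.

\bibitem{CJKLS03} J.~S. Carter, D.~Jelsovsky, S.~Kamada, L.~Langford and M.~Saito. Quandle cohomology and state-sum invariants of knotted curves and surfaces. \emph{Trans. Amer. Math. Soc.}, 355, 2003.

\bibitem{C11} F.~J.-B.~J. Clauwens. The algebra of rack and quandle cohomology. \emph{J. Knot Theory Ramifications}, 20, 2011.

\bibitem{D21} A.~Duvieusart. Fundamental groupoids for simplicial objects in Mal'tsev categories. \emph{J. Pure Appl. Algebra}, 225, 2021. First version on arXiv, 2019.

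\bibitem{E03} M.~Eisermann. Homological characterization of the unknot. \emph{J. Pure Appl. Algebra}, 177, 2003.

\bibitem{E14} M.~Eisermann. Quandle coverings and their Galois correspondence. \emph{Fund. Math.}, 225, 2014.

\bibitem{EVW12} J.~S. Ellenberg, A.~Venkatesh and C.~Westerland. Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, II. arXiv preprint, 2012 (withdrawn).

\bibitem{Even14} V.~Even. A Galois-theoretic approach to the covering theory of quandles. \emph{Appl. Categ. Structures}, 22, 2014.

\bibitem{Ever14} T.~Everaert. Higher central extensions in Mal'tsev categories. \emph{Appl. Categ. Structures}, 22, 2014. arXiv:1209.4398.

\bibitem{EGoV12} T.~Everaert, J.~Goedecke and T.~Van~der Linden. Resolutions, higher extensions and the relative Mal'tsev axiom. \emph{J. Algebra}, 371, 2012.

\bibitem{EGV08} T.~Everaert, M.~Gran and T.~Van~der Linden. Higher Hopf formulae for homology via Galois theory. \emph{Adv. Math.}, 217, 2008.

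\bibitem{FGG14} M.~A. Farinati, J.~A. Guccione and J.~J. Guccione. The homology of free racks and quandles. \emph{Comm. Algebra}, 42, 2014.

\bibitem{FR92} R.~Fenn and C.~Rourke. Racks and links in codimension two. \emph{J. Knot Theory Ramifications}, 1, 1992.

\bibitem{FRS07} R.~Fenn, C.~Rourke and B.~Sanderson. The rack space. \emph{Trans. Amer. Math. Soc.}, 359, 2007.

\bibitem{GJ99} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial homotopy theory}. Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{H76} J.~Hempel. \emph{3-manifolds}. Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{J90} G.~Janelidze. Pure Galois theory in categories. \emph{J. Algebra}, 132, 1990.

\bibitem{J08} G.~Janelidze. Galois groups, abstract commutators, and Hopf formula. \emph{Appl. Categ. Structures}, 16, 2008.

\bibitem{JK94} G.~Janelidze and G.~M. Kelly. Galois theory and a general notion of central extension. \emph{J. Pure Appl. Algebra}, 97, 1994.

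\bibitem{JK97} G.~Janelidze and G.~M. Kelly. The reflectiveness of covering morphisms in algebra and geometry. \emph{Theory Appl. Categ.}, 3, 1997.

\bibitem{Joy82} D.~Joyce. A classifying invariant of knots, the knot quandle. \emph{J. Pure Appl. Algebra}, 23, 1982.

\bibitem{M76} M.~Mather. Pull-backs in homotopy theory. \emph{Canad. J. Math.}, 28, 1976.

\bibitem{M82} S.~V. Matveev. Distributive groupoids in knot theory. \emph{Mat. Sb.}, 119, 1982.

\bibitem{N15} T.~Nosaka. Homotopical interpretation of link invariants from finite quandles. \emph{Topology Appl.}, 193, 2015.

\bibitem{P74} V.~Puppe. A remark on ``homotopy fibrations''. \emph{Manuscripta Math.}, 12, 1974.

\bibitem{Q67} D.~G. Quillen. \emph{Homotopical algebra}. Lecture Notes in Mathematics 43, Springer, 1967.

\bibitem{R1} F.~Renaud. Higher coverings of racks and quandles -- Part I. arXiv preprint, 2020.

\bibitem{R2} F.~Renaud. Higher coverings of racks and quandles -- Part II. arXiv preprint, 2021.

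\bibitem{S19} M.~Szymik. Quandle cohomology is a Quillen cohomology. \emph{Trans. Amer. Math. Soc.}, 371, 2019.

\bibitem{W01} J.~Wu. Combinatorial descriptions of homotopy groups of certain spaces. \emph{Math. Proc. Cambridge Philos. Soc.}, 130, 2001.

\end{thebibliography}

\end{document}
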